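\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Singular limit shapes in Stanley's Schubert problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stanley asked how fast the largest principal specialization of a Schubert polynomial grows, and what the permutations attaining it look like in the limit. We address the second question. We prove that every limit permuton of asymptotic maximizers has a singular part: more than $14\%$ of its mass lies on the southeast boundary of its support. We also prove that every limit shape of random reduced bumpless pipe dreams has a sharp edge. It fails to be differentiable on a subset of its southeast arctic curve of positive length, and this subset carries mass of the permuton. This establishes, for all subsequential limits, the boundary singularities suggested by the simulations of Anderson, Panova and Petrov. For $\beta$-Grothendieck polynomials at $\beta=1$, we determine all limit permutons of asymptotic maximizers.
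\end{abstract}

\section{Introduction}

The Schubert polynomials $\mathfrak S_w(x)$ of Lascoux and Sch\"utzenberger \cite{LS} represent the classes of Schubert varieties in the cohomology of the flag variety. They are the case $\beta=0$ of the $\beta$-Grothendieck polynomials $\mathfrak G^{(\beta)}_w(x)$ of Fomin and Kirillov \cite{FK}. We study the principal specializations
\[
\Upsilon_w(\beta)=\mathfrak G_w^{(\beta)}(1,\ldots,1),\qquad \Upsilon_w=\Upsilon_w(0).
\]
The integer $\Upsilon_w$ counts the reduced pipe dreams of $w$, and also its reduced bumpless pipe dreams \cite{LLS}.

Which features of $w$ make $\Upsilon_w$ large? One approach goes through the patterns contained in $w$. It was taken by Gao \cite{Gao}, and recently by Bai, Gu, Guo and Liu \cite{BGGL}, who shrink a pipe dream by erasing removable pipes. Here we consider the global shape of $w$. We also compare a diagram with a smaller one, but what we erase is a thin layer along its boundary. When $\Upsilon_w$ is nearly maximal, this layer must carry a definite amount of entropy. We show that in a reduced diagram this forces a singularity.

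\subsection{Background on the largest specializations}

All logarithms have base $2$, and $\ent(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. Put
\[
M_n=\max_{w\in S_n}\Upsilon_w,\qquad Z_n=\sum_{w\in S_n}\Upsilon_w.
\]
Stanley \cite{Sta} asked whether $n^{-2}\log M_n$ converges, and asked for a limiting description of the permutations attaining $M_n$. Morales, Pak and Panova \cite{MPP} solved both problems within the class of layered permutations, that is, direct sums of decreasing blocks. Setiabrata \cite{Set} recently proved convergence in general.

\begin{theorem}[\cite{MPP,Set}]\label{thm:L}
The sequences $n^{-2}\log M_n$ and $n^{-2}\log Z_n$ converge to a common limit $L$, and $L>0.2932$.
\end{theorem}

As for the second question, Merzon and Smirnov \cite{MS} conjectured that $M_n$ is attained by a layered permutation. Anderson, Panova and Petrov \cite{APP} disproved this at $n=17$. They also sampled uniformly random reduced bumpless pipe dreams, and conjectured a limit permuton and a limit shape with arctic curves. Their simulations point to singular behavior along the southeast boundary. A singularity of this kind is known for random permutations weighted by $\Upsilon_w(1)$, through the work of Morales, Panova, Petrov and Yeliussizov \cite{MPPY}. That work uses an exactly solvable particle system, which does not describe reduced diagrams.

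We need some terminology. A sequence $w_n\in S_n$, with $n$ running through an infinite set, is \emph{extremal} if
\[
\log\Upsilon_{w_n}=(L+o(1))n^2.
\]
Exact maximizers form an extremal sequence. So do, almost surely, random permutations drawn with probabilities $\Upsilon_w/Z_n$, because the event $\Upsilon_w<Z_n/n!^2$ has probability at most $1/n!$.

A \emph{permuton} is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals. We use matrix coordinates, so $x$ increases to the south and $y$ to the east. Set
\begin{align*}
R_\mu(x,y)&=\mu([0,x]\times[0,y]), & r_w(i,j)&=|\{a\le i\colon w(a)\le j\}|,\\
G_\mu(x,y)&=\mu([x,1]\times[y,1]), & g_w(i,j)&=|\{a>i\colon w(a)>j\}|.
\end{align*}
We write $w_n\to\mu$ if the uniform measure on the points $(i/n,w_n(i)/n)$ converges weakly to $\mu$. In this case the rescaled functions $r_{w_n}$ and $g_{w_n}$ converge uniformly to $R_\mu$ and $G_\mu$. Every sequence has a convergent subsequence. The \emph{frontier} of $\mu$ is the southeast boundary of its support,
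\[
\partial\mu=\{z\in\operatorname{supp}\mu\colon G_\mu(z)=0\}.
\]
No point of $\partial\mu$ is strictly southeast of another, so $\partial\mu$ has area zero.

\subsection{Our results}

Our first result says that a positive proportion of the entries of an asymptotic maximizer condense on a curve.

\begin{theorem}\label{thm:A}
Let $(w_n)$ be an extremal sequence with $w_n\to\mu$. Then $\ent(\mu(\partial\mu))\ge 2L$. In particular,
\[
0.14<\mu(\partial\mu)<0.86,
\]
and $\mu$ is not absolutely continuous.
\end{theorem}

There is also a statement for finite $n$. Although maximizers need not be layered, they always contain a decreasing subsequence of linear length.

\begin{theorem}\label{thm:finite}
Let $n$ be sufficiently large. Every $w\in S_n$ with $\Upsilon_w=M_n$ has more than $n/100$ right-to-left maxima. A permutation drawn with probabilities $\Upsilon_w/Z_n$ has this property with probability at least $1-2^{-n/100}$.
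\end{theorem}

We next turn to bumpless pipe dreams. Such a diagram is encoded by its height function $H$, the southeast corner sum of the corresponding alternating sign matrix (see Section \ref{sec:bpd}). We write $H_n\to h$ if $H_n(\lfloor xn\rfloor,\lfloor yn\rfloor)/n$ converges uniformly to $h(x,y)$. Again every sequence has a convergent subsequence. The set $\{h=0\}$ is the southeast frozen region. The \emph{southeast arctic curve} consists of the northwesternmost zero of $h$ on each diagonal $y-x=u$, where $|u|<1$.

\begin{theorem}\label{thm:B}
Let $(w_n)$ be an extremal sequence, and let $H_n$ be the height function of a uniformly random reduced bumpless pipe dream of $w_n$. Almost surely, the following holds for every subsequence along which $w_n\to\mu$ and $H_n\to h$. The southeast arctic curve of $h$ contains a Borel set $K\subset(0,1)^2$ of length at least $0.07$ with two properties.
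\begin{enumerate}
\item[(1)] At every $z\in K$ we have $h(z+(r,r))=0$ for small $r\ge0$, whereas
\[
\limsup_{r\downarrow0}\frac{h(z-(r,r))}{r}>0 .
\]
In particular, $h$ is not differentiable at $z$.
\item[(2)] The set $K$ is contained in $\partial\mu$, and every Borel subset of $K$ of positive length has positive $\mu$-measure.
\end{enumerate}
\end{theorem}

Conditioning on the permutations gives the case studied in \cite{APP}.

\begin{corollary}
Choose a uniformly random reduced bumpless pipe dream of size $n$, independently for each $n$. Almost surely, every subsequential limit $(\mu,h)$ satisfies the conclusions of Theorems \ref{thm:A} and \ref{thm:B}.
\end{corollary}

The sharp edge is caused by reducedness. At $\beta=1$, weighted bumpless pipe dreams correspond to domino tilings of the Aztec diamond \cite{MPPY}, whose limit shape is differentiable across the arctic circle \cite{CEP}.

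At $\beta=1$ we can describe the asymptotic maximizers completely. Here $\sum_{w\in S_n}\Upsilon_w(1)=2^{\binom n2}$, so the largest value is $2^{n^2/2-o(n^2)}$. It is known that certain layered permutations attain this rate \cite{MPPY}. For $x,y\ge 0$, let
\[
\Psi(x,y)=\begin{cases}2\sqrt{2xy}-x-y,&\text{if } x/2\le y\le 2x,\\ \min(x,y),&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:C}
A permuton $\mu$ is a limit of permutations $w_n\in S_n$ with $\Upsilon_{w_n}(1)=2^{n^2/2-o(n^2)}$ if and only if $R_\mu\ge\Psi$ on $[0,1]^2$.
\end{theorem}

\begin{remark}\label{rem:ac}
The Grothendieck permuton of \cite{MPPY} has distribution function $\max(\Psi,x+y-1)$; see Proposition \ref{prop:lpp} and Theorem \ref{thm:Sep}. So the condition says that $\mu$ lies below this permuton in Bruhat order. The permuton which spreads its mass uniformly over each of the squares $[(5/6)^{k+1},(5/6)^k]^2$, $k\geq 0$, satisfies the condition, since $\Psi(1,1)<5/6$. It is absolutely continuous. Hence the analogue of Theorem \ref{thm:A} fails at $\beta=1$.
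\end{remark}

We do not compute $L$, and we do not prove that the limits in Theorems \ref{thm:A} and \ref{thm:B} are unique. These theorems apply to every subsequential limit.

Section \ref{sec:models} recalls the two pipe dream models. Theorems \ref{thm:A} and \ref{thm:finite} are proved in Section \ref{sec:A}, Theorem \ref{thm:B} in Section \ref{sec:B}, and Theorem \ref{thm:C} in Section \ref{sec:C}. Section \ref{sec:last} lists some questions.

\section{Pipe dream models}\label{sec:models}

The cell in row $i$ and column $j$ is denoted $(i,j)$. Its northwest vertex is $(i-1,j-1)$ and its southeast vertex is $(i,j)$. We often use the fact that, for $\theta\le1/2$, a set of size at most $N$ has at most $2^{N\ent(\theta)}$ subsets of size at most $\theta N$.

\subsection{Pipe dreams and antidiagonals}

A pipe dream is identified with its set $P$ of crossing tiles, a subset of the staircase $\St_n=\{(i,j)\in[n]^2\colon i+j\le n\}$. Attach $s_{i+j-1}$ to $(i,j)$, and read the rows of $P$ from top to bottom, each from right to left. Let $w(P)$ be the Demazure product of this word. By \cite{FK},
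\[
\Upsilon_w(\beta)=\sum_{P\colon w(P)=w}\beta^{|P|-\ell(w)}.
\]
The pipe dream is reduced if $|P|=\ell(w(P))$.

An \emph{antidiagonal} is a sequence of cells, each strictly north and strictly east of the previous one. For $Q\subseteq[n]^2$, let $\alpha_Q(i,j)$ be the largest size of an antidiagonal in $[i]\times[j]$ disjoint from $Q$. Recall that $v\le w$ in Bruhat order if and only if $r_v\ge r_w$. The following is \cite[Lemma 3.4]{KM04} together with \cite[Theorem B]{KM05}; see also \cite{JM}.

\begin{theorem}[Knutson--Miller]\label{thm:KM}
For $P\subseteq\St_n$ and $v\in S_n$, the following are equivalent: $v\le w(P)$; the set $P$ contains a reduced pipe dream of $v$; and $\alpha_P\le r_v$ on $[n]^2$.
\end{theorem}

\begin{proposition}\label{prop:lpp}
Let $Q\subseteq[n]^2$ and $P=Q\cap\St_n$. Then
\[
r_{w(P)}(i,j)=\alpha_P(i,j)=\max(\alpha_Q(i,j),\,i+j-n).
\]
\end{proposition}

\begin{proof}
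An antidiagonal in $[i]\times[j]$ through a cell $(a,b)\notin\St_n$ has at most $(i-a)+1+(j-b)\le i+j-n$ cells. The cells with $a+b=n+1$ attain this bound. This proves the second equality.

Theorem \ref{thm:KM} gives $\alpha_P\le r_{w(P)}$. For the converse, let $k=\alpha_P(i,j)$, so that $i+j-k\le n$. Let $v\in S_n$ begin with $1,\ldots,k,j+1,\ldots,j+i-k$ and continue increasingly. Then
\[
r_v(a,b)=\min\bigl(a,\ b,\ k+\max(a-i,0)+\max(b-j,0)\bigr)\ge\alpha_P(a,b).
\]
Hence $v\le w(P)$, and $r_{w(P)}(i,j)\le r_v(i,j)=k$.
\end{proof}

\subsection{Bumpless pipe dreams and height functions}\label{sec:bpd}

A \emph{height function} is a map $H\colon\{0,\ldots,n\}^2\to\mathbb Z$ which drops by $0$ or $1$ along each unit step to the south or east. A unit edge is \emph{occupied} if $H$ has equal values at its ends. In each cell we join the midpoints of the occupied edges. If we subtract the value of $H$ at the southeast vertex, there are six cases.
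\[
\begin{array}{c|l}
\text{values at NW, NE, SW}&\text{tile}\\ \hline
0,0,0&\text{crossing}\\
1,1,0&\text{vertical segment}\\
1,0,1&\text{horizontal segment}\\
1,0,0&\text{elbow from south to east}\\
1,1,1&\text{elbow from west to north}\\
2,1,1&\text{blank}
\end{array}
\]
The pieces form pipes, which travel north and east from boundary to boundary. We call $H$ \emph{reduced} if no two pipes cross twice.

A bumpless pipe dream of size $n$ is a height function with
\[
H(i,n)=H(n,i)=0,\qquad H(i,0)=H(0,i)=n-i\qquad(0\le i\le n).
\]
This is the correspondence with alternating sign matrices in \cite{Wei}. A reduced bumpless pipe dream has permutation $w$ if the pipe leaving through row $i$ enters through column $w(i)$. There are $\Upsilon_w$ such diagrams \cite{LLS}. Each of them satisfies
\begin{equation}\label{eq:gH}
H(i,j)\le g_w(i,j).
\end{equation}
Indeed, $n-j$ pipes enter the rectangle southeast of the vertex $(i,j)$ through its south side, and only $n-j-H(i,j)$ edges of its north side are occupied.

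\section{Proofs of Theorems \ref{thm:A} and \ref{thm:finite}}\label{sec:A}

\subsection{The peeling map}

For $w\in S_n$, let $d_i(w)=g_w(i,w(i))$ be the number of larger entries to the right of $w(i)$. The right-to-left maxima are the entries with $d_i(w)=0$. Let $p_1<\cdots<p_{k+1}=n$ be their positions, and put $k(w)=k$. Define $\tau(w)\in S_{n-1}$ by replacing $w(p_a)$ with $w(p_{a+1})$ for $1\le a\le k$ and dropping the last position. For example, $\tau(261534)=25143$. This replaces the outermost shadow line of $w$, in the sense of Viennot \cite{Vie}, by its inner corners.

The entries of $\tau(w)$ to the right of position $i$ are those of $w$ with the largest one removed. It follows that
\begin{equation}\label{eq:code}
d_i(\tau(w))=\max(d_i(w)-1,0)\qquad(1\le i<n).
\end{equation}

We use the Pieri rule \cite{LS,Sot}. Write $t_{ab}$ for the transposition of $a$ and $b$, and $e_k$ for the elementary symmetric polynomial. Then $e_k(x_1,\ldots,x_r)\,\mathfrak S_v$ is the sum of $\mathfrak S_w$ over all $w$ that can be written as $vt_{a_1b_1}\cdots t_{a_kb_k}$, where $a_i\le r<b_i$, the $a_i$ are distinct, and each transposition raises the length by one.

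\begin{proposition}\label{prop:peel}
For $v\in S_{n-1}$ and $k\ge0$,
\[
\sum_{w\colon \tau(w)=v,\ k(w)=k}\Upsilon_w\le\binom{n-1}{k}\Upsilon_v.
\]
\end{proposition}

\begin{proof}
Regard $v$ as an element of $S_n$ fixing $n$. Each $w$ in the sum equals $vt_{p_1n}t_{p_2n}\cdots t_{p_kn}$. Just before step $a$, position $p_a$ holds $w(p_{a+1})$, position $n$ holds the larger value $w(p_a)$, and all entries between these positions are smaller than both. So each step raises the length by one, and $\mathfrak S_w$ occurs in $e_k(x_1,\ldots,x_{n-1})\,\mathfrak S_v$. Now set all variables equal to $1$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $m=\mu(\partial\mu)$ and $F(s)=\mu\{G_\mu\le s\}$. Then $F(s)$ decreases to $m$ as $s\downarrow0$. Since $G_\mu$ is continuous and is the uniform limit of the rescaled $g_{w_n}$, the empirical distribution of the numbers $d_i(w_n)/n$ converges weakly to the distribution $F$.

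Fix a small $\eps>0$ and let $T=\lfloor\eps n\rfloor$. By \eqref{eq:code},
\[
k_t:=k(\tau^t(w_n))=|\{i<n-t\colon d_i(w_n)\le t\}|.
\]
Hence, for large $n$ and all $t$ with $\eps^2n\le t<T$, the ratio $k_t/n$ lies in
\[
J_\eps=[m-2\eps,\ F(\eps)+\eps]\cap[0,1].
\]
Applying Proposition \ref{prop:peel} $T$ times gives
\[
\log\Upsilon_{w_n}\le\log M_{n-T}+n\sum_{t=0}^{T-1}\ent(k_t/n).
\]
Bound the summands with $t<\eps^2n$ by $1$, divide by $n^2$, and use Theorem \ref{thm:L}. We obtain
\[
L\le L(1-\eps)^2+\eps^2+\eps\max_{\theta\in J_\eps}\ent(\theta).
\]
Subtracting $L(1-\eps)^2$, dividing by $\eps$ and letting $\eps\to0$ yields $2L\le\ent(m)$. The numerical bounds follow from $\ent(0.14)=\ent(0.86)<0.5843<2L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Call $v\in S_{n-1}$ short if $\ell(v)\le0.07n^2$. Counting subsets of the staircase shows that the sum of $\Upsilon_v$ over all short $v$ is at most $2^{0.2922n^2}$. For large $n$, this is less than $M_{n-1}/2$.

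Macdonald's identity \cite{Mac} states that $\ell(v)!\,\Upsilon_v=\sum a_1\cdots a_{\ell(v)}$, summed over the reduced words of $v$. The reduced words of $1\times v\in S_n$ are obtained by adding $1$ to every letter. So if $v$ is not short and $n$ is large, then
\[
\Upsilon_{1\times v}\ge(1+1/n)^{0.07n^2}\,\Upsilon_v\ge2^{0.1n+1}\,\Upsilon_v,
\]
because $0.07\log e>0.1$. Consequently $M_n\ge2^{0.1n}M_{n-1}$ and $Z_n\ge2^{0.1n}Z_{n-1}$.

Now consider the $w\in S_n$ with $k(w)\le n/100$, and note that $\ent(0.01)<0.081$. By Proposition \ref{prop:peel}, each of them has $\Upsilon_w\le2^{0.081n}M_{n-1}<M_n$. By the same proposition, their specializations add up to at most $2^{0.081n}Z_{n-1}\le2^{-n/100}Z_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

We first show that the outer level lines of a typical height function have many corners. We then show that, in a reduced diagram, two level lines with many corners cannot be far apart unless many other level lines pass between them. Together these facts force the height to rise steeply from the arctic curve.

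\subsection{Truncating a height function}

\begin{proposition}\label{prop:trunc}
If $H$ is a reduced height function and $s\in\mathbb Z$, then $\max(H,s)$ and $\min(H,s)$ are reduced height functions.
\end{proposition}

\begin{proof}
Both are clearly height functions. Replacing $H(i,j)$ by $-H(n-i,n-j)$ rotates the tiling by a half turn, so it suffices to treat $H'=\max(H,s)$.

Call a cell outer if $H\le s$ at its northwest vertex, and inner otherwise. Outer cells are crossings of $H'$, and all cells south or east of an outer cell are outer. Suppose that two pipes of $H'$ cross in an outer cell $c$. Before $c$, the vertical pipe stays in the column of $c$, while the other is strictly west of it. After $c$, the horizontal pipe stays in the row of $c$, while the other is strictly north of it. So the two pipes cross only at $c$.

It remains to consider crossings in inner cells. A pipe can pass from an inner cell to an outer cell only by moving east, and it then stays in outer cells. So its inner cells are consecutive. An inner cell has the same tile in $H$ and $H'$, unless it is a blank with value $s+1$ at its northwest vertex. Such a blank becomes an elbow whose south and east neighbors, if present, are outer. Thus the inner part of a pipe of $H'$ is either a single elbow or a piece of a pipe of $H$. Two such parts cross at most once.
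\end{proof}

A cell is a \emph{corner of level $t$} if $H$ equals $t$ at its northwest vertex and $t-1$ at its northeast and southwest vertices. Since $H$ is monotone, the corners of one level form an antidiagonal. In a bumpless pipe dream, the corners of level $t\ge1$ determine the set $\{H\ge t\}$, because their northwest vertices are its maximal elements.

\begin{proposition}\label{prop:corners}
Let $H_n$ be as in Theorem \ref{thm:B}. Fix $0<\eps\le1/25$ and put $T=\lfloor\eps n\rfloor$. Almost surely, for all large $n$, the levels $1,\ldots,T$ of $H_n$ have more than $Tn/20$ corners in total.
\end{proposition}

\begin{proof}
Let $H$ be a reduced bumpless pipe dream of size $n$. The function $\max(H,T)-T$ vanishes when $\max(i,j)\ge n-T$. By Proposition \ref{prop:trunc}, its restriction to $\{0,\ldots,n-T\}^2$ is a reduced bumpless pipe dream of size $n-T$. This diagram and the corners of levels $1,\ldots,T$ determine $H$. These corners are in turn determined by two subsets of $[T]\times[n]$, which record the rows and the columns used at each level.

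Hence the number of $H$ with at most $Tn/20$ such corners is at most
\[
Z_{n-T}\,2^{2Tn\ent(1/20)}=2^{(L-c+o(1))n^2},\qquad c=\eps\bigl((2-\eps)L-2\ent(1/20)\bigr).
\]
We have $c>0$, since $\ent(1/20)<0.2864$ and $1.96\cdot0.2932>0.5728$. As $(w_n)$ is extremal, the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{The deficit of a rectangle}

Throughout this subsection, $H$ is a reduced height function with values in $\{0,\ldots,s\}$, where $s\ge1$. Every pipe cuts the square into two parts. As is usual for pseudoline arrangements, let $\operatorname{dist}(A,B)$ be the number of pipes separating two vertices $A$ and $B$. This function satisfies the triangle inequality, and it is at most the $\ell^1$ distance.

Let $R$ be a rectangle with $p$ rows and $q$ columns, southwest vertex $A$ and northeast vertex $B$. Its \emph{deficit} is
\[
\Delta(R)=p+q-\operatorname{dist}(A,B).
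\]
We say that a pipe \emph{turns in $R$} if it enters $R$ through the south side and leaves through the east side.

\begin{proposition}\label{prop:deficit}
The deficit has the following properties.
\begin{enumerate}
\item[(i)] If $R'\subseteq R$, then $\Delta(R')\le\Delta(R)$. If $R$ contains $k$ corners of one level, then $\Delta(R)\ge2k$.
\item[(ii)] If exactly $k$ pipes turn in $R$, then $2k\le\Delta(R)\le2k+2s$.
\item[(iii)] A pipe which visits both the southwest cell and the northeast cell of $R$ passes through at least $\Delta(R)-1$ noncrossing tiles of $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $R_1,\ldots,R_k\subseteq R$ and that each lies strictly northeast of the previous one. Going from $A$ to $B$ through their southwest and northeast vertices, the triangle inequality gives $\Delta(R)\ge\sum\Delta(R_a)$. A corner has deficit $2$, since its west and north edges are unoccupied.

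(ii) Walk from $A$ to $B$ along the south and east sides of $R$. A pipe meets this walk twice if it turns in $R$, once if it separates $A$ from $B$, and otherwise not at all. So $\Delta(R)-2k$ is the number of unoccupied edges on the walk. Each of the two sides has at most $s$ such edges.

(iii) Inside $R$, the pipe passes through $p+q-1$ cells. Extend this part by two half-edges to a path from $A$ to $B$. Any other pipe which crosses it in $R$ does so exactly once, and therefore separates $A$ from $B$. Thus at most $\operatorname{dist}(A,B)$ of the $p+q-1$ tiles are crossings.
\end{proof}

The next inequality is the key step.

\begin{proposition}\label{prop:key}
Divide a $p\times q$ rectangle $R$ into four quadrants at an interior vertex. If the northwest quadrant $R_1$ and the southeast quadrant $R_2$ both have deficit at least $D\geq 0$, then
\[
D^2\le64\,s\,(p+q).
\]
\end{proposition}

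\begin{proof}
Since $D\le p+q$, we may assume that $D\ge8s$. Put $k=\lfloor D/8\rfloor$, and note that $2k+2\le D$. By Proposition \ref{prop:deficit}(ii), at least $D/2-s\ge3D/8$ pipes turn in $R_1$. Discard the $k$ that leave $R_1$ farthest south, and the $k$ that enter $R_1$ farthest east. At least $D/8$ pipes remain.

Let $\pi$ be one of them, entering $R_1$ in column $b$ and leaving it in row $a$. Let $R_1'$ be the part of $R_1$ in the rows $\ge a$, and $R_1''$ the part in the columns $\ge b$. In each of these rectangles $\pi$ turns, and so do $k$ of the discarded pipes. Hence both have deficit at least $2k+2$.

Let $R_\pi$ be the smallest rectangle containing the cells of $\pi$ in $R$. There are four cases, according to the sides through which $\pi$ enters and leaves $R$.
\[
\begin{array}{c|c|c}
\text{enters}&\text{leaves}&R_\pi\text{ contains}\\ \hline
\text{west}&\text{north}&R_1\\
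\text{south}&\text{east}&R_2\\
\text{west}&\text{east}&R_1'\\
\text{south}&\text{north}&R_1''
\end{array}
\]
In each case $\Delta(R_\pi)\ge2k+2$. By Proposition \ref{prop:deficit}(iii), $\pi$ passes through at least $2k+1\ge D/8$ noncrossing tiles of $R$.

A noncrossing tile carries at most one pipe, so $R$ has at least $D^2/64$ noncrossing tiles. On the other hand, $H$ drops strictly from the northwest vertex to the southeast vertex of such a tile. So each of the $p+q-1$ diagonals of $R$ contains at most $s$ of them.
\end{proof}

\subsection{Passing to the limit}

Assume that the conclusion of Proposition \ref{prop:corners} holds for $\eps=1/25,1/26,\ldots$, which is the case almost surely. Fix a subsequence with $w_n\to\mu$ and $H_n\to h$. The rest of the argument is deterministic.

Place a mass $n^{-2}$ at the point $(t/n,(j-i)/n)$ for every corner $(i,j)$ of $H_n$, where $t$ is its level. Along a further subsequence, these measures converge weakly to a measure $\nu$ on $[0,1]\times[-1,1]$. The values of $j-i$ at two corners of one level differ by at least $2$. Hence $\nu=f_t(u)\,dt\,du$ with $0\le f_t\le1/2$ for $t>0$.

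By weak-$*$ compactness in $L^\infty[-1,1]$, there is a subsequence $\eps_k$ of $1/25,1/26,\ldots$ such that $\eps_k^{-1}\int_0^{\eps_k}f_t\,dt$ converges weak-$*$. Denote the limit by $f_0$. Then $0\le f_0\le1/2$, and $\int f_0\ge1/20$ by Proposition \ref{prop:corners}. So the set
\[
U=\{u\in(-1,1)\colon u\text{ is a Lebesgue point of }f_0\text{ and }f_0(u)>0\}
\]
has measure at least $1/10$.

For $t\ge0$ and $|u|<1-t$, let $z_t(u)$ be the northwesternmost point of the diagonal $y-x=u$ at which $h=t$. It exists because $h$ decreases from $1-|u|$ to $0$ along this diagonal. Thus $z_0$ parametrizes the arctic curve. Since $h$ is monotone, no point of the curve $z_t$ is strictly southeast of another. Hence the first coordinate of $z_t$ is nonincreasing, the second is nondecreasing, and both are $1$-Lipschitz.

\begin{proposition}\label{prop:level}
The following holds for $t=0$ and for almost every $t\in(0,1)$. Let $I\subset(t-1,1-t)$ be a compact interval, let $0<\lambda<\int_If_t$, and let $\eta>0$. For all large $n$, some level of $H_n$ not exceeding $(t+\eta)n$ has at least $\lambda n$ corners within distance $\eta n$ of $n\,z_t(I)$.
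\end{proposition}

\begin{proof}
For all $I$ we have
\[
\eps_k^{-1}\,\nu\bigl([t+\eps_k^2,t+\eps_k]\times I\bigr)\longrightarrow\int_If_t .
\]
For $t=0$, this follows from the definition of $f_0$ and the bound on the density. For almost every $t>0$, it follows from Lebesgue's differentiation theorem, first for intervals with rational ends and then by approximation.

The points $z_t(u)-(r,r)$ of the unit square with $u\in I$ and $r\ge\eta/2$ form a compact set on which $h>t$. So we may fix $\eps=\eps_k<\eta$ such that $h>t+2\eps$ on this set, and such that the rectangle above has $\nu$-measure greater than $\lambda\eps$.

For large $n$, one of the at most $\eps n$ levels between $(t+\eps^2)n$ and $(t+\eps)n$ then has at least $\lambda n$ corners $(i,j)$ with $(j-i)/n\in I$. Uniform convergence gives $t<h(i/n,j/n)\le t+2\eps$ at these corners. By the choice of $\eps$, they lie within distance $\eta n$ of $n\,z_t(I)$.
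\end{proof}

Write $z_0(u)=(x(u),y(u))$. The corners of one level lie in distinct rows and distinct columns. So Proposition \ref{prop:level} with $t=0$ gives, for $u<u'$,
\begin{equation}\label{eq:slope}
x(u)-x(u')\ge\int_u^{u'}f_0,\qquad y(u')-y(u)\ge\int_u^{u'}f_0 .
\end{equation}
In particular, $z_0(U)\subset(0,1)^2$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use the notation above and prove three claims.

\medskip\noindent
\textbf{Claim 1.} \emph{For every $u\in U$ we have $G_\mu(z_0(u))=0$.}

Suppose not. Choose a small $\rho>0$ such that $z'=z_0(u)+(2\rho,2\rho)$ satisfies $G_\mu(z')>0$, and put $I=[u-\rho,u+\rho]$. Fix $\lambda$ with $0<\lambda<\min(G_\mu(z'),\int_If_0)$, and let $0<\eta<\rho/2$. By Proposition \ref{prop:trunc}, the height function $H'=\min(H_n,\lceil\eta n\rceil)$ is reduced.

Divide the whole square at a vertex $O$ nearest to $nz'$, and let $n$ be large. By Proposition \ref{prop:level}, the northwest quadrant contains at least $\lambda n$ corners of one level of $H'$. Since $H_n(O)=o(n)$, the tiles of $H'$ and $H_n$ agree in the southeast quadrant. Hence $g_{w_n}(O)\ge\lambda n$ pipes turn there. Both quadrants thus have deficit at least $2\lambda n$. Proposition \ref{prop:key} gives $\lambda^2\le32\eta$ in the limit, which is false for small $\eta$.

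\medskip\noindent
\textbf{Claim 2.} \emph{For almost every $u\in U$ we have $\limsup_{r\downarrow0}h(z_0(u)-(r,r))/r>0$.}

Suppose not. By Egorov's theorem, there are a compact set $E\subseteq U$ of positive measure and a number $\theta>0$ with the following properties:
\begin{itemize}
\item $h(z_0(u)-(r,r))/r\to0$ as $r\downarrow0$, uniformly for $u\in E$;
\item $\int_If_0\ge\theta|I|$ for all sufficiently short intervals $I$ centered in $E$.
\end{itemize}
Let $t>0$ be a small number for which Proposition \ref{prop:level} holds. For $u\in E$, write $z_t(u)=z_0(u)-(r,r)$. By compactness, $r\to0$ uniformly on $E$ as $t\to0$. The first property then shows that $t/r\to0$ uniformly.

Put $I=[u-r/4,u+r/4]$. Consider the square of side $2r$ whose northwest and southeast quadrants, each of side $r$, are centered at $z_t(u)$ and $z_0(u)$. For small $t$ it lies in the unit square. The arcs $z_t(I)$ and $z_0(I)$ lie in the interiors of these two quadrants. Scale the square by $n$ and round its vertices to the lattice.

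Let $0<\lambda<\min(\int_If_t,\int_If_0)$. Apply Proposition \ref{prop:level} at $t$ and at $0$, with $\eta<\min(t,r/8)$. For large $n$, both quadrants have deficit at least $2\lambda n$ with respect to the reduced height function $\min(H_n,\lceil2tn\rceil)$. Proposition \ref{prop:key} gives $4\lambda^2\le64\cdot2t\cdot4r$ in the limit. Therefore
\[
\min\Bigl(\int_If_t,\ \int_If_0\Bigr)\le\sqrt{128\,tr}=o(|I|)
\]
uniformly on $E$ as $t\to0$. By the second property, the minimum is $\int_If_t$.

Fix $\delta>0$. We have shown that, for almost every small $t$, each point of $E$ is the center of an open subinterval of $(-1,1)$ on which $f_t$ has mean at most $\delta$. A minimal finite subcover covers no point more than twice, so its total length is at most $4$. Thus $\int_Ef_t\le4\delta$. Averaging over $0<t<\eps_k$ and letting $k\to\infty$ gives $\int_Ef_0\le4\delta$. As $\delta$ is arbitrary, this contradicts $f_0>0$ on $E$.

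\medskip
Let $U'\subseteq U$ be a Borel set of full measure on which the conclusion of Claim 2 holds, and put $K=z_0(U')$. The map $(x,y)\mapsto y-x$ is $\sqrt2$-Lipschitz and sends $K$ onto $U'$. So $K$ has length at least $1/(10\sqrt2)>0.07$. Part (1) is Claim 2.

\medskip\noindent
\textbf{Claim 3.} \emph{For $z\in K$ we have $\limsup_{\rho\downarrow0}\mu(B(z,\rho))/\rho>0$, where $B(z,\rho)$ is the disc of radius $\rho$ about $z$.}

Write $z=z_0(u)=(x,y)$. Let $\rho$ be small and put $r=f_0(u)\rho/2$. Since $u$ is a Lebesgue point of $f_0$ and $f_0(u)>0$, there is $u'\in U\cap[u+\rho,u+2\rho]$. By \eqref{eq:slope} and the Lipschitz property, $x(u')\le x-r$ and $y(u')\le y+2\rho$. Claim 1 at $u'$ now shows that $[x-r,1]\times[y+2\rho,1]$ is $\mu$-null. Symmetrically, $[x+2\rho,1]\times[y-r,1]$ is $\mu$-null. Together with \eqref{eq:gH}, this gives
\[
\mu(B(z,3\rho))\ge G_\mu(z-(r,r))\ge h(z-(r,r)).
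\]
So Claim 3 follows from Claim 2.

\medskip
Claims 1 and 3 show that $K\subseteq\partial\mu$. Finally, if $\limsup_{\rho\downarrow0}\mu(B(z,\rho))/(2\rho)\ge c$ at every point of a set $A$, then $\mu(A)$ is at least $c$ times the length of $A$ \cite[Theorem 6.9]{Mat}. By Claim 3, every subset of $K$ of positive length contains such a set $A$ of positive length, for some $c>0$. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

We need Sepp\"al\"ainen's law of large numbers for strictly increasing chains of lattice points, at density $1/2$ and with the order of the rows reversed.

\begin{theorem}[\cite{Sep}]\label{thm:Sep}
If $Q$ is a uniformly random subset of $[n]^2$, then $\alpha_Q(\lfloor xn\rfloor,\lfloor yn\rfloor)/n\to\Psi(x,y)$ in probability for every $(x,y)\in[0,1]^2$.
\end{theorem}

Since $\alpha_Q$ is Lipschitz, the convergence is uniform in $(x,y)$. The function $\Psi$ is concave and homogeneous of degree one, hence superadditive.

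\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Necessity.} We use disjoint corridors, as in Kesten's work on first-passage percolation \cite{Kes}. Suppose that $w_n\to\mu$ and $R_\mu(x,y)<\psi:=\Psi(x,y)$. Choose a small $\delta>0$ with $R_\mu(x,y)<(1-\delta)(\psi-2\delta)$. Let $Q$ be a uniformly random subset of $[n]^2$.

Consider blocks of size $\lfloor bx\rfloor\times\lfloor by\rfloor$. The score of a block is the largest size of an antidiagonal in it that avoids $Q$. By Theorem \ref{thm:Sep}, we can fix $b$ so that the expected score is at least $b(\psi-\delta)$.

The rectangle $[\lfloor xn\rfloor]\times[\lfloor yn\rfloor]$ contains an $N\times N$ array of blocks, where $N=\lfloor n/b\rfloor$. This array has at least $\delta N$ disjoint antidiagonals, each with at least $(1-\delta)N$ blocks. By Hoeffding's inequality, each of them has total score less than $(1-\delta)(\psi-2\delta)bN$ with probability at most $2^{-cN}$, where $c>0$ does not depend on $n$. These events are independent.

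If $w(Q\cap\St_n)=w_n$, then $\alpha_Q\le r_{w_n}$ by Proposition \ref{prop:lpp}. For large $n$, this forces all of these events to occur. Hence $\Upsilon_{w_n}(1)\le2^{\binom n2-c\delta N^2}$, and the maximal rate is not attained.

\emph{Sufficiency.} Suppose that $R_\mu\ge\Psi$, and take any permutations $v_n\in S_n$ with $v_n\to\mu$. Fix a small $\delta>0$ and put $d=\lceil\delta n\rceil$. Let $Q\subseteq[n]^2$ contain the first $d$ rows and the first $d$ columns, and every other cell independently with probability $1/2$. Then $\alpha_Q(i,j)=0$ when $\min(i,j)\le d$. With probability tending to $1$, all other $(i,j)$ satisfy
\[
\alpha_Q(i,j)\le\Psi(i-d,j-d)+o(n)\le\Psi(i,j)-\Psi(d,d)+o(n)\le r_{v_n}(i,j).
\]
Also $r_{v_n}(i,j)\ge i+j-n$. By Proposition \ref{prop:lpp} and Theorem \ref{thm:KM}, for large $n$ there are at least $2^{\binom n2-2dn-1}$ sets $P\subseteq\St_n$ which contain a reduced pipe dream of $v_n$.

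For each such $P$, choose a reduced pipe dream $P_0\subseteq P$ of $v_n$. Then $\alpha_{P_0}=r_{v_n}$. So for every $(i,j)\in[n]^2$ with both coordinates divisible by $d$, we can choose an antidiagonal of size $r_{v_n}(i,j)$ in $[i]\times[j]$ which avoids $P_0$. Delete these antidiagonals from $P$, and call the result $P'$.

Since $P_0\subseteq P'$, we have $\alpha_{P'}\le r_{v_n}$. By construction, equality holds at the chosen points. Proposition \ref{prop:lpp} now shows that $|r_{w(P')}-r_{v_n}|\le2d$ everywhere.

At most $n/\delta^2$ cells were deleted, so each $P'$ arises from at most $2^{O(n\log n)}$ sets $P$. There are only $n!$ permutations. Hence some $w\in S_n$ satisfies
\[
|r_w-r_{v_n}|\le2d\qquad\text{and}\qquad\Upsilon_w(1)\ge2^{\binom n2-2\delta n^2-O(n\log n)},
\]
where the implied constant depends on $\delta$. Letting $\delta$ tend to $0$ slowly with $n$ gives the required sequence.
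\end{proof}

\section{Concluding remarks}\label{sec:last}

The proofs of Theorems \ref{thm:A} and \ref{thm:B} remove an entire boundary layer at once. They bound the total size of the singularity from below, but they do not say where along the curve it lies.

\begin{problem}
Does the sharp edge extend along the whole interior part of the southeast arctic curve? Is $\mu$ absolutely continuous away from its frontier, and what is the value of $\mu(\partial\mu)$?
\end{problem}

A singular frontier is forced at $\beta=0$. By Remark \ref{rem:ac}, it is not forced at $\beta=1$.

\begin{problem}
For $0<\beta<1$, does every limit permuton of asymptotic maximizers of $\Upsilon_w(\beta)$ give positive mass to its frontier?
\end{problem}

\begin{thebibliography}{99}

\bibitem{APP} D. Anderson, G. Panova and L. Petrov, Computation and sampling for Schubert specializations, arXiv:2603.20104.

\bibitem{BGGL} H. Bai, F. Gu, P.L. Guo and J. Liu, Principal specializations of Grothendieck polynomials, arXiv:2605.10276.

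\bibitem{CEP} H. Cohn, N. Elkies and J. Propp, Local statistics for random domino tilings of the Aztec diamond, Duke Math. J. 85 (1996), 117--166.

\bibitem{FK} S. Fomin and A.N. Kirillov, Grothendieck polynomials and the Yang--Baxter equation, in: Formal Power Series and Algebraic Combinatorics, DIMACS, 1994, 183--189.

\bibitem{Gao} Y. Gao, Principal specializations of Schubert polynomials and pattern containment, European J. Combin. 94 (2021), 103291.

\bibitem{JM} N. Jia and E. Miller, Duality of antidiagonals and pipe dreams, arXiv:0706.3031.

\bibitem{Kes} H. Kesten, Aspects of first passage percolation, in: Lecture Notes in Math. 1180, Springer, 1986, 125--264.

\bibitem{KM04} A. Knutson and E. Miller, Subword complexes in Coxeter groups, Adv. Math. 184 (2004), 161--176.

\bibitem{KM05} A. Knutson and E. Miller, Gr\"obner geometry of Schubert polynomials, Ann. of Math. (2) 161 (2005), 1245--1318.

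\bibitem{LLS} T. Lam, S.J. Lee and M. Shimozono, Back stable Schubert calculus, Compos. Math. 157 (2021), 883--962.

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, Polyn\^omes de Schubert, C. R. Acad. Sci. Paris S\'er. I Math. 294 (1982), 447--450.

\bibitem{Mac} I.G. Macdonald, Notes on Schubert Polynomials, LACIM, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{Mat} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge University Press, 1995.

\bibitem{MS} G. Merzon and E. Smirnov, Determinantal identities for flagged Schur and Schubert polynomials, Eur. J. Math. 2 (2016), 227--245.

\bibitem{MPP} A.H. Morales, I. Pak and G. Panova, Asymptotics of principal evaluations of Schubert polynomials for layered permutations, Proc. Amer. Math. Soc. 147 (2019), 1377--1389.

\bibitem{MPPY} A.H. Morales, G. Panova, L. Petrov and D. Yeliussizov, Grothendieck shenanigans: permutons from pipe dreams via integrable probability, Adv. Math. 480 (2025), 110510.

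\bibitem{Sep} T. Sepp\"al\"ainen, Increasing sequences of independent points on the planar lattice, Ann. Appl. Probab. 7 (1997), 886--898.

\bibitem{Set} L. Setiabrata, Existence of asymptotic growth rate of principal specializations of Schubert polynomials, arXiv:2612.42408.

\bibitem{Sot} F. Sottile, Pieri's formula for flag manifolds and Schubert polynomials, Ann. Inst. Fourier 46 (1996), 89--110.

\bibitem{Sta} R.P. Stanley, Some Schubert shenanigans, arXiv:1704.00851.

\bibitem{Vie} G. Viennot, Une forme g\'eom\'etrique de la correspondance de Robinson--Schensted, in: Lecture Notes in Math. 579, Springer, 1977, 29--58.

\bibitem{Wei} A. Weigandt, Bumpless pipe dreams and alternating sign matrices, J. Combin. Theory Ser. A 182 (2021), 105470.

\end{thebibliography}
\end{document}
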